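\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Permanent spin segregation and the self-rephasing transition in a collisionless Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the long-time fate of longitudinal spin waves in a dilute Bose gas in the Knudsen regime of a three-dimensional harmonic trap, keeping the exact exchange kernel. For weak exchange we prove that the Ramsey contrast decays to zero and that the spin segregation freezes into a permanent profile. We give this profile and its growth explicitly, with an error bound uniform in time. Above an explicit threshold we prove that the contrast stays bounded away from zero forever. This establishes the transition to spin self-rephasing without the all-to-all approximation.
\end{abstract}

\maketitle

Experiments on trapped ultracold gases have shown that an exchange energy far below $k_BT$ can sort atoms by spin. At JILA, a noncondensed $^{87}$Rb cloud prepared by a $\pi/2$ pulse separated transiently into its two components~\cite{JILA}. Williams, Nikuni and Clark~\cite{WNC}, and independently Refs.~\cite{Oktel,Fuchs}, traced this to the exchange mean field known from spin-polarized gases~\cite{LL}. Reference~\cite{WNC} derived the initial $t^4$ growth to first order in the coupling, and treated later times numerically in one dimension. In this paper we treat the collisionless three-dimensional gas for all times, and prove that it has two distinct dynamical phases.

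Later experiments reached the Knudsen regime, in which an atom completes many oscillations before its spin turns appreciably or its orbit changes. Du \emph{et al.} found a segregation that lasts for seconds~\cite{Du08,Du09}. Deutsch \emph{et al.} found that strong exchange rephases the spins and preserves the Ramsey contrast~\cite{Deutsch}. Smale \emph{et al.} observed, with fermions, a transition between dephased and synchronized motion~\cite{Smale}.

These experiments are described by a kinetic equation in energy space with a singular exchange kernel. Pi\'echon, Fuchs and Lalo\"e solved the one-dimensional problem to first order in the exchange, and noted that their solution misses the saturation of the segregation~\cite{Piechon}. Strong exchange has been discussed in terms of a protecting energy gap~\cite{Rey,Koller}. When the kernel is replaced by a constant, the dynamics becomes the integrable BCS model, whose phases are known~\cite{BCS,Smale}. That replacement is uncontrolled, and the comparisons with data in Refs.~\cite{Deutsch,Smale} required rescaled parameters. With the true kernel the equation has been solved numerically~\cite{Du09,Smale,Pegahan}. To our knowledge, the existence of the dephased phase has not been proved for it.

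In this letter we prove that both phases exist for the true kernel. Strong exchange preserves the contrast because the Zeeman energy cannot absorb the exchange energy that dephasing would release. Weak exchange leads to nonlinear Landau damping. Each trap axis contributes a factor of about $t^{-1/2}$ to the decay of the transverse mean field, so in three dimensions the total exchange torque on each atom is finite. The difficulty is that the segregation itself permanently shifts the precession frequencies, by an unknown function of energy. We control this shift together with the decay of the field.

We start from the spin Boltzmann equation of Ref.~\cite{WNC}, without its collision integral or the small mechanical forces exerted by the mean field and the splitting:
\begin{equation}
\frac{\partial\vec\sigma}{\partial t}+\frac{\bf p}{m}\cdot\nabla\vec\sigma-\nabla U\cdot\nabla_p\vec\sigma
=\Big(\Delta\,\vec e_z+\frac{g_{12}}{\hbar}\vec S\Big)\times\vec\sigma .
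\label{boltz}
\end{equation}
Here $\vec S({\bf r},t)$ is the spin density, with $S_z=n_1-n_2$. The total distribution is a Maxwellian $f_0$ of $N$ atoms with density $n_0({\bf r})$. For now the three scattering lengths are equal. Along each axis $\alpha=1,2,3$ of the harmonic trap $U$, let $x_\alpha$ and $v_\alpha$ be position and velocity in thermal units, and let $E_\alpha=(x_\alpha^2+v_\alpha^2)/2$. The frequency splitting is $\Delta=\sum_\alpha\delta_\alpha x_\alpha^2$.

When the trap frequencies are incommensurate and much larger than the precession rates, Eq.~(\ref{boltz}) is averaged over the orbits, as in Refs.~\cite{Du09,Deutsch}. With $\vec\sigma=f_0\vec M(E,t)$ and $E=(E_1,E_2,E_3)$, this gives
\begin{equation}
\partial_t\vec M=(D\,\vec e_z+gK\vec M)\times\vec M,\qquad \vec M(E,0)=\vec e_x ,
\label{model}
\end{equation}
where $D=\sum_\alpha\delta_\alpha E_\alpha$, and $g=g_{12}n_0(0)/\hbar$ may have either sign. All our results concern this standard equation. The exchange operator is
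\begin{equation}
KF(E)=\int\prod_\alpha\frac{d\mu(u_\alpha)\,dw_\alpha}{\sqrt{\pi w_\alpha}}\,(fF)(uE+w).
\label{K}
\end{equation}
Here $f=e^{-E_1-E_2-E_3}$, $(uE+w)_\alpha=u_\alpha E_\alpha+w_\alpha$ with $w_\alpha>0$, and $d\mu=du/[\pi\sqrt{u(1-u)}]$ on $0<u<1$. The $w$ integral is the velocity integral that gives $\vec S/n_0(0)$ at $x_\alpha^2/2=u_\alpha E_\alpha$. The $u$ integral is the orbit average.

We write $\langle F\rangle=\int fF\,d^3E$. Changing variables in (\ref{K}) gives $KF(E)=\int k(E,E')(fF)(E')\,d^3E'$ with the symmetric kernel
\begin{equation}
k(E,E')=\prod_\alpha\int\frac{d\mu(u)}{\sqrt{\pi(E^>_\alpha-uE^<_\alpha)}},
\label{kernel}
\end{equation}
where $E_\alpha^>$ and $E_\alpha^<$ are the larger and smaller of $E_\alpha,E'_\alpha$. The mean exchange frequency is $\bar g=g\langle K1\rangle=g/2^{3/2}$. The rms spread of $D$ is $|\delta|=(\sum_\alpha\delta_\alpha^2)^{1/2}$.

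Since $0\le K1\le1$ and $|\vec M|=1$ is preserved, Picard iteration in the frame rotating with $D$ gives a unique solution for all times. With $\partial_\alpha=\partial/\partial E_\alpha$, Eq.~(\ref{K}) gives
\begin{equation}
\partial_\alpha KF=K_\alpha(\partial_\alpha F-F),
\label{commute}
\end{equation}
where $K_\alpha$ is $K$ with an extra factor $u_\alpha$. By repeated differentiation and Gronwall's inequality, all $E$ derivatives of $\vec M$ are bounded on bounded time intervals.

We first draw the consequences of the conservation laws. Because $k$ is symmetric, Eq.~(\ref{model}) conserves $\langle M_z\rangle=0$ and the energy $\langle DM_z\rangle+\frac g2\langle\vec M\cdot K\vec M\rangle$. The Ramsey contrast is therefore ${\cal C}=|\langle\vec M\rangle|$. We measure the segregation by $Q=N^{-1}\int\Delta S_z\,d^3r=\langle DM_z\rangle$. Energy conservation then reads
\begin{equation}
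Q=\frac{\bar g}{2}-\frac g2\langle\vec M\cdot K\vec M\rangle=\frac g2\langle\!\langle kY\rangle\!\rangle ,
\label{sum}
\end{equation}
where $Y=1-\vec M(E)\cdot\vec M(E')\in[0,2]$ and the double bracket averages over $E$ and $E'$.

For strong exchange, let $V=1-{\cal C}^2=\langle\!\langle Y\rangle\!\rangle$. This is the variance of $\vec M$, so $\langle M_z^2\rangle\le V$. The Cauchy--Schwarz inequality gives
\[
|Q|=\big|\langle(D-\langle D\rangle)M_z\rangle\big|\le|\delta|\sqrt V .
\]
Jensen's inequality in (\ref{kernel}) gives $k^{-2}\le\prod_\alpha\pi(E_\alpha^>-E_\alpha^</2)$. The means of $E_\alpha^>$ and $E_\alpha^<$ are $3/2$ and $1/2$, so $\langle\!\langle k^{-2}\rangle\!\rangle\le(5\pi/4)^3$. H\"older's inequality and (\ref{sum}) now yield
\[
V^{3/2}\le\langle\!\langle kY\rangle\!\rangle\langle\!\langle Yk^{-2}\rangle\!\rangle^{1/2}
\le\frac{2|\delta|\sqrt V}{|g|}\,\sqrt2\,\Big(\frac{5\pi}4\Big)^{3/2}.
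\]
Hence, at all times,
\begin{equation}
{\cal C}(t)^2\ge1-\Big(\frac{5\pi}{4}\Big)^{3/2}\frac{|\delta|}{|\bar g|}\ge1-7.8\,\frac{|\delta|}{|\bar g|}.
\label{strong}
\end{equation}
The gas thus stays synchronized whenever $|\bar g|>7.8|\delta|$. No spectral gap is needed, although the exchange field vanishes for hot atoms. The proof holds for any $D(E)$ whose rms spread is at most $|\delta|$. For the ratio $|\delta|/\bar g\approx0.01$ of the first experiment in Ref.~\cite{Deutsch}, it gives ${\cal C}\ge0.96$ in the absence of collisions.

We now turn to weak exchange and our main result. Measure time in units of $1/|\delta|$, fix any $\nu\in(1,3/2)$, and put $W(t)=(1+|t|)^{-\nu}$. The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\nu$ and the $\delta_\alpha$.

\emph{Suppose that no $\delta_\alpha$ vanishes. There is a $g_0>0$ such that, for $|g|\le g_0$, $M_z$ tends to a limit $M_z^\infty(E)$, and the following hold uniformly in $t\ge0$, $E$ and ${\bf r}$:}
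\begin{gather}
{\cal C}(t)\lesssim W(t),\qquad |M_z|\lesssim|g|,\label{R1}\\
|M_z-M_z^\infty|\lesssim|g|\,(1+t)^{1-\nu},\label{R2}\\
|Q(t)-\bar g/2|\lesssim|g|\,[g^2+W(t)^2].\label{R3}
\end{gather}
\emph{With $a_\alpha=1-i\delta_\alpha\tau$, the segregation profile is}
\begin{multline}
S_z({\bf r},t)=g\,n_0(0)\int_0^t d\tau\,{\rm Im}\prod_\alpha\int d\mu(u)\\
\times\frac{e^{-(a_\alpha+ua_\alpha^*)x_\alpha^2/2}}{\sqrt{a_\alpha^*(a_\alpha+ua_\alpha^*)}}
+O\big(|g|^{2\nu-1}n_0({\bf r})\big).
\label{R4}
\end{multline}
The error in (\ref{R4}) is arbitrarily close to second order in $g$, and it does not grow with time.

The proof uses a norm adapted to the singularities of $k$ at $E_\alpha=E_\alpha'$ and $E_\alpha=0$. Put $y_\alpha=\ln E_\alpha$, $\kappa=\nu/3$ and $s=1-\kappa$, so that $1/3<\kappa<1/2<s$. With $\hat F$ the Fourier transform in $y$, define
\[
\|F\|_\rho^2=\int|\hat F(\eta)|^2\prod_\alpha(1+\eta_\alpha^2)^{\rho_\alpha}\,d^3\eta .
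\]
A scalar subscript stands for three equal $\rho_\alpha$. If all $\rho_\alpha$ lie in $[0,s]$, or all lie in $[-s,0]$, then
\begin{equation}
\|hF\|_\rho\lesssim\|h\|_s\|F\|_\rho .
\label{product}
\end{equation}
The first case follows from the Cauchy--Schwarz inequality applied to $\hat h*\hat F$, because in each variable
\[
\sup_\eta\int\frac{(1+\eta^2)^{\rho_\alpha}\,d\eta'}{(1+\eta'^2)^s\,[1+(\eta-\eta')^2]^{\rho_\alpha}}<\infty .
\]
To see this, split the integral at $|\eta-\eta'|=|\eta|/2$ and use $s>1/2$. The second case follows by duality.

Choose a smooth $\chi$, supported in $(-1,1)$, whose integer translates sum to one. For $j\in\mathbb Z^3$ put $\chi_j=\prod_\alpha\chi(y_\alpha-j_\alpha)$ and $\lambda_\alpha=e^{j_\alpha}$. Our norm is
\[
\|h\|=\sup_j\|\chi_jh\|_s .
\]
It defines a Banach space that contains the constants. We have $\sup|h|\lesssim\|h\|$ because $s>1/2$, and $\|hh'\|\lesssim\|h\|\|h'\|$ by (\ref{product}).

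Let $L$ denote $K$, one of the $K_\alpha$, or the average $\langle\cdot\rangle$. We claim that there is an $\varepsilon>0$ such that, for every smooth real $\Omega(E)$ with $\|\partial_\alpha\Omega-\delta_\alpha\|\le\varepsilon$ for all $\alpha$, and every real $\xi$,
\begin{equation}
\|L(e^{i\xi\Omega}h)\|\lesssim W(\xi)\,\|h\| .
\label{key}
\end{equation}
This follows from a smoothing estimate and an oscillation estimate,
\begin{gather}
\|L(\chi_jF)\|\lesssim\|\chi_jF\|_{-\kappa}\prod_\alpha\frac{\lambda_\alpha^{1/2}}{(1+\lambda_\alpha)^2},\label{smooth}\\
\|\chi_je^{i\xi\Omega}\|_{-\kappa}\lesssim\prod_\alpha(1+|\xi|\lambda_\alpha)^{-\kappa}.\label{osc}
\end{gather}
Indeed, take $F=e^{i\xi\Omega}h$ in (\ref{smooth}), remove $h$ by (\ref{product}), and insert (\ref{osc}). Then use $1+|\xi|\lambda\ge(1+|\xi|)\min(1,\lambda)$. The sum over $j$ converges because $\kappa<1/2$, and it leaves $(1+|\xi|)^{-3\kappa}=W(\xi)$.

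To prove (\ref{smooth}), note that $K$ and $K_\alpha$ consist of multiplication by $f$ followed by a tensor product of the one-variable operators
\[
G_\ell F(E)=\int u^\ell d\mu(u)\int_0^\infty\frac{dw}{\sqrt{\pi w}}\,F(uE+w),
\]
with $\ell=0$ or $1$. By (\ref{product}), $f$ supplies the factors $(1+\lambda_\alpha)^{-2}$. Operator norms on Hilbert spaces multiply under tensor products. It therefore suffices to show, in one variable and for $F$ supported in $|y-j|<2$, that
\begin{equation}
\|\chi(y-l)\,G_\ell F\|_s\lesssim e^{j/2}\|F\|_{-\kappa}
\label{onevar}
\end{equation}
uniformly in the integers $l$ and $j$. For $1/2<{\rm Re}\,\zeta<1$, two beta integrals give
\[
G_\ell E^{-\zeta}=\frac{\Gamma(\zeta-\frac12)\,\Gamma(\ell+1-\zeta)}{\sqrt\pi\,\Gamma(\zeta)\,\Gamma(\ell+\frac32-\zeta)}\,E^{1/2-\zeta}.
\]
Take $\zeta=3/4-i\eta$. Then $E^{1/4}G_\ell E^{-3/4}$ is a convolution in $y$, and by Stirling's formula its symbol is $O((1+|\eta|)^{-1})$. Since $s=1-\kappa$, it follows that $\|E^{1/4}G_\ell F\|_s\lesssim\|E^{3/4}F\|_{-\kappa}$. This gives (\ref{onevar}) with the factor $e^{3j/4-l/4}$, which suffices for $l\ge j-3$.

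For $l\le j-4$ the two supports satisfy $E<E'/e$. There the kernel of $G_\ell$ with respect to $dy'$ is
\[
\sqrt{E'/\pi}\int u^\ell\,(1-uE/E')^{-1/2}\,d\mu(u).
\]
Each of its derivatives in $y$ and $y'$ is $O(e^{j/2})$, so (\ref{onevar}) holds again. For $L=\langle\cdot\rangle$, Eq.~(\ref{smooth}) follows directly by pairing $\chi_jF$ with a smooth cutoff of $fE_1E_2E_3$.

To prove (\ref{osc}), put $\phi=e^{i\xi\Omega}$ and $\Lambda=|\xi|\lambda_1$. Then
\[
\partial\phi/\partial y_1=\pm i\Lambda q\phi,\qquad q=e^{y_1-j_1}\partial_1\Omega .
\]
For small $\varepsilon$, the Neumann series bounds $\|1/\partial_1\Omega\|$, since $\delta_1\ne0$. Let $\psi,\psi',\psi''$ be translates by $j$ of fixed smooth cutoffs, each equal to one on the support of the preceding one. Multiplied by any of them, both $q$ and $1/q$ have bounded norm $\|\cdot\|_s$.

Suppose $\Lambda\ge1$, and let $\rho_2,\rho_3\in\{0,-\kappa\}$. By (\ref{product}),
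\[
\|\psi'\phi\|_{(1,\rho_2,\rho_3)}\lesssim\Lambda\,\|\psi''\phi\|_{(0,\rho_2,\rho_3)} .
\]
By H\"older's inequality in $\eta$, the same bound holds with $1$ replaced by $s$ and $\Lambda$ by $\Lambda^s$. Next write $\psi\phi=\psi(\pm i\Lambda q)^{-1}\partial(\psi'\phi)/\partial y_1$ and apply (\ref{product}) once more:
\begin{align*}
\|\psi\phi\|_{(-\kappa,\rho_2,\rho_3)}&\lesssim\Lambda^{-1}\|\psi'\phi\|_{(s,\rho_2,\rho_3)}\\
&\lesssim\Lambda^{-\kappa}\|\psi''\phi\|_{(0,\rho_2,\rho_3)} .
\end{align*}
For $\Lambda<1$ the same bound without the factor $\Lambda^{-\kappa}$ is immediate. We repeat this step for the other two axes, widening the cutoff each time. What remains is the $L^2$ norm of a cutoff, because $|\phi|=1$. This proves (\ref{osc}), and hence (\ref{key}).

We now apply (\ref{key}) to the nonlinear equation. Put $M_+=M_x+iM_y$, and let $B=gKM_+$ and $b=gKM_z$ be the transverse and longitudinal exchange fields. These fields and their first $E$ derivatives are continuously differentiable in $t$ in the norm $\|\cdot\|$. This is because each $E_\alpha\partial_\alpha$ acting on (\ref{K}) produces a factor $u_\alpha E_\alpha$, which $f$ absorbs.

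Fix a final time $t_*$ and use the frequencies at that time as the reference:
\[
\Omega=D+b(t_*),\qquad\beta(t)=b(t)-b(t_*).
\]
Define $[F]_t=\|F\|+(1+t)^{-1}\sum_\alpha\|\partial_\alpha F\|$ and
\begin{equation}
A(t_*)=\sup_{0\le t\le t_*}\frac{[B(t)]_t+[\beta(t)]_t}{W(t)} .
\end{equation}
This is a continuous function of $t_*$, and $A(0)\lesssim|g|$. Assume that $A=A(t_*)$ is below a small constant $\varepsilon_1\le\varepsilon$, chosen below. Since $b(0)=0$, we have $b(t_*)=-\beta(0)$, so $\Omega$ satisfies the hypothesis of (\ref{key}).

For $P=e^{-i\Omega t}M_+$, Eq.~(\ref{model}) becomes
\begin{equation}
\begin{aligned}
\partial_tP&=i\beta P-iBe^{-i\Omega t}M_z,\\
\partial_tM_z&={\rm Im}(B^*e^{i\Omega t}P).
\end{aligned}
\label{inter}
\end{equation}
For the given fields this is a linear system for $(P,P^*,M_z)$ with initial value $(1,1,0)$. Put $F_0=\beta$, $F_{-1}=B$ and $F_1=B^*$. The Dyson series, which converges uniformly in $E$ together with its first derivatives, reads
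\begin{equation}
M_+(t)=\sum_{n\ge0}\sum_{\epsilon}c_\epsilon\int d^n\tau\;e^{i\xi\Omega}\prod_{l=1}^nF_{\epsilon_l}(\tau_l).
\label{dyson}
\end{equation}
Here $\epsilon\in\{0,\pm1\}^n$, $0<\tau_1<\dots<\tau_n<t\le t_*$, and $\xi=t+\sum_l\epsilon_l\tau_l$. The $n=0$ term is $e^{i\Omega t}$. The constants obey $|c_\epsilon|\le1$, since the constant matrices in the system have absolute row sums at most one.

Terms with $\xi\approx0$ are spin echoes, which do not oscillate. They remain small because $\nu>1$ implies, for all real $x$ and $\epsilon_l=0,\pm1$,
\begin{equation}
\int_0^\infty W(\tau)\,W(x+\epsilon_l\tau)\,d\tau\lesssim W(x).
\label{conv}
\end{equation}
Multiply (\ref{dyson}) by $h$, apply $L$, and use (\ref{key}) once and (\ref{conv}) $n$ times. The terms of order $n$ then have total norm at most $C(CA)^nW(t)\|h\|$.

A derivative $\partial_\alpha$ of (\ref{dyson}) acts either on the phase, where $|\xi|\le(n+1)t$, or on one of the $n$ fields. It therefore costs at most a factor $C(n+1)(1+t)$. We choose $\varepsilon_1$ so that both series converge geometrically, and obtain
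\begin{equation}
\begin{aligned}
\|L(hM_+)\|&\lesssim W(t)\,\|h\|,\\
\|L(h\,\partial_\alpha M_+)\|&\lesssim(1+t)\,W(t)\,\|h\| .
\end{aligned}
\label{decay}
\end{equation}

Taking $h=1$ and using (\ref{commute}) gives $[B]_t\lesssim|g|W(t)$. The longitudinal field obeys
\begin{align*}
\partial_tb&=g\,{\rm Im}\,K(B^*M_+),\\
\partial_\alpha\partial_tb&=g\,{\rm Im}\,K_\alpha\big[B^*\partial_\alpha M_++(\partial_\alpha B^*-B^*)M_+\big].
\end{align*}
A second use of (\ref{decay}) gives $[\partial_tb]_t\lesssim g^2W(t)^2$. Integrating from $t$ to $t_*$, and again using $\nu>1$, we find
\begin{equation}
[\beta(t)]_t\lesssim g^2(1+t)^{1-2\nu}\le g^2W(t).
\label{beta}
\end{equation}
Thus, for $|g|\le1$, the assumption $A(t_*)\le\varepsilon_1$ implies $A(t_*)\le C|g|$. Choose $g_0\le1$ so that $Cg_0<\varepsilon_1$ and $A(0)<\varepsilon_1$. By continuity $A$ can never reach $\varepsilon_1$, so these estimates hold for every $t_*$.

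The stated results now follow. Equation~(\ref{decay}) with $L=\langle\cdot\rangle$ and $h=1$ bounds the contrast. Integrating $|\partial_tM_z|\le|B|\lesssim|g|W$ gives the rest of (\ref{R1}) and also (\ref{R2}). The choice $h=(KM_+)^*$ gives $\langle M_+^*KM_+\rangle\lesssim W^2$, while $\langle M_zKM_z\rangle\lesssim g^2$. Inserting both bounds in (\ref{sum}) proves (\ref{R3}).

For the profile, Eq.~(\ref{beta}) at $t=0$ shows that $b(t_*)$ and its first derivatives have norm $O(g^2)$. Apply (\ref{key}) to
\[
e^{i\Omega t}-e^{iDt}=it\,b(t_*)\int_0^1e^{it[D+\theta b(t_*)]}\,d\theta ,
\]
and also to the two terms on the left separately. The terms $n\ge1$ of (\ref{dyson}) contribute $O(|g|W)$ to $KM_+$, and $P=1+O(|g|)$ by (\ref{inter}). With $\vartheta(t)=|g|+\min(1,g^2t)$, we obtain
\[
KM_+=Ke^{iDt}+O(\vartheta W),\qquad M_+=e^{iDt}+O(\vartheta).
\]
Since $\int_0^\infty\vartheta W\,dt\lesssim|g|^{2\nu-2}$, it follows that
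\begin{equation}
M_z=g\int_0^t{\rm Im}\big[(Ke^{iD\tau})^*e^{iD\tau}\big]\,d\tau+O(|g|^{2\nu-1}).
\label{Mz}
\end{equation}
Equation~(\ref{K}) gives
\[
Ke^{iD\tau}=\prod_\alpha a_\alpha^{-1/2}\int e^{-a_\alpha uE_\alpha}\,d\mu(u).
\]
The Gaussian velocity integral of (\ref{Mz}) is then (\ref{R4}), which completes the proof.

The decay estimates (\ref{R1}) and (\ref{R2}) extend beyond the case treated. For unequal scattering lengths, the mean-field shift of Ref.~\cite{WNC} changes the longitudinal field to $b=K(g'M_z+g'')$. Here $g'$ and $g''$ equal $n_0(0)/\hbar$ times $g_{11}+g_{22}-g_{12}$ and $g_{11}-g_{22}$, respectively. The proof applies when $g$, $g'$ and $g''$ are all small, with $b(0)$ adding $O(|g''|)$ to $\partial_\alpha\Omega$. One may also replace $f$ by a Bose distribution with negative chemical potential, or by a Fermi distribution at $T>0$. The last term of (\ref{commute}) then contains $\partial_\alpha f$, and the resulting operators also obey (\ref{smooth}).

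We finally discuss what these results predict, restoring the time unit. By (\ref{R3}), weak exchange converts the whole initial exchange energy into Zeeman energy, up to a relative correction of order $g^2/|\delta|^2$. Suppose the splitting follows the trap potential, so that all $\delta_\alpha=\delta$. The mean values of $\sum_\alpha x_\alpha^2$ in the two components then come to differ by
\[
\frac{\bar g}{\delta}\,\big[1+O(g^2/\delta^2)\big].
\]
For strong exchange, (\ref{strong}) instead gives $|Q|\le2.8\,|\delta|^{3/2}|\bar g|^{-1/2}$ at all times. The segregation is therefore greatest at intermediate coupling. Equation~(\ref{R4}) starts as $t^2$, as found in Ref.~\cite{Piechon}. The $t^4$ law of Ref.~\cite{WNC} belongs to the first fraction of a trap period, which the orbit average removes.

The third dimension is essential. Let only $d$ of the $\delta_\alpha$ be nonzero, each equal to $\delta>0$. At fixed $t$, Gronwall's inequality applied to (\ref{model}) gives, for the coldest atoms,
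\begin{equation}
\lim_{g\to0}\frac{M_z(0,t)}{g}=\int_0^t{\rm Im}\,(1+i\delta\tau)^{-d/2}\,d\tau .
\end{equation}
The same formula holds in the $d$-dimensional version of the model. For $d=3$ it tends to $-2/\delta$. It diverges as $-\delta^{-1}\ln(\delta t)$ for $d=2$, and as $-\sqrt{2t/\delta}$ for $d=1$. The uniform bound $|M_z|\lesssim|g|$ is thus false in one and two dimensions. This accounts for the failure of first-order theory to saturate in Ref.~\cite{Piechon}.

In summary, we have extended the analytic theory of spin segregation in the Knudsen regime to all times, with the exact three-dimensional exchange kernel. The long-time contrast vanishes for $|g|\le g_0$ and is positive for $|\bar g|>7.8|\delta|$. It is therefore not an analytic function of the coupling, and a dynamical transition must occur. We have not evaluated $g_0$, located the transition, or shown that there is only one. We also do not treat velocity-changing collisions, which mattered in the JILA experiment and which eventually erase the segregation.

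Our method draws on the mathematical theory of Landau damping. Bootstrap arguments for the decay of a mean field were developed for plasmas~\cite{MV} and for the Hamiltonian mean-field and Kuramoto models~\cite{FR,FGG}. In those two models the field has finitely many components, whereas here it is a function of three energies. Coordinates adapted to a final time appear in the work of Chaturvedi and Luk~\cite{CL}. Algebraic damping caused by singularities in action space was analyzed at the linear level in Ref.~\cite{Barre}. The argument for (\ref{strong}) is a classical counterpart of the energy protection of Refs.~\cite{Rey,Koller}. A recent mode-resolved study~\cite{MI} gives a rough criterion for rephasing that also compares the exchange with the thermal spread of the splitting.

\end{document}
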